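# The quantum Q-system for q-Whittaker difference operators, by induction on the rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Francesco and Kedem proved that the time-translated $q$-Whittaker limits of Macdonald operators satisfy the quantum Q-system in all seven classical affine families. We give an elementary proof of their theorem and of the accompanying raising formula. An operator that $q$-commutes with the first Macdonald operator is determined by its leading term as $x_1\to\infty$. Passing to leading terms turns the Q-system of rank $N$ into that of rank $N-1$.

## 1. Introduction

**Known results.** Di Francesco and Kedem proved the theorem in type $A$ by direct computation [DK1], and conjectured it for the untwisted types $B,C,D$ [DK3]. They then proved it for
$$A_{N-1}^{(1)},\quad B_N^{(1)},\quad C_N^{(1)},\quad D_N^{(1)},\quad A_{2N-1}^{(2)},\quad A_{2N}^{(2)},\quad D_{N+1}^{(2)}$$
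in [DK4, Theorems 2.3, 4.3, 4.4]. To my knowledge this is the only earlier proof covering all seven families. Geometric counterparts of the relations are known for $GL_N$ [CW] and in simply laced type [Du]. Rank recursions of a different kind for Macdonald operators appear in [Vu].

The proof in [DK4] has the following steps.

1. Pieri operators are computed from the duality and evaluation theorems for Macdonald–Koornwinder polynomials.
2. A time-translation operator is built for each type from quantum dilogarithms.
3. It is checked, type by type, to commute with the first Pieri operator.
4. It is identified with the Fourier transform of the Gaussian, using formal series eigenfunctions.
5. Odd times are treated separately. This uses a theorem of [DK2] for $C_N^{(1)}$ and $A_{2N}^{(2)}$, and a second, "companion" Q-system for $B_N^{(1)}$.

**What is new.** We prove the same theorems, for the same operators and for all ranks and times, without any of these steps. The proof of the Q-system takes place in the algebra of difference operators and uses no eigenfunctions. It consists of three short computations (§3), a comparison of leading terms (§§4–5), and an induction on the rank (§6). Its only external input is the classical fact that the Macdonald and van Diejen operators commute. We do not reprove the results of [DK4] on Toda Hamiltonians, Fourier transforms and universal series.

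**Credit for ideas.** Lemma 4 is a $q$-commuting version of an old principle, going back to Schur and Burchnall–Chaundy, that leading terms control a centralizer. The case $k=n=0$ of Lemma 2 is a limit of an identity of Rains [R]. The argument of §7 follows the type $A$ argument in [DK3].

## 2. Statement

Let $q$ be an indeterminate, or a nonzero complex number that is not a root of unity, and fix $q^{1/8}$. An *operator* is a finite sum $\sum f_\mu\Gamma^\mu$, where $\mu\in(\frac12\mathbb Z)^N$, each $f_\mu$ is rational in $x_1^{1/2},\dots,x_N^{1/2}$, and $\Gamma^\mu x^\lambda=q^{\mu\cdot\lambda}x^\lambda\Gamma^\mu$. Put $\Gamma_i=\Gamma^{e_i}$. We write $X(f)$ for $X$ applied to a function $f$, and $[X,Y]_c=XY-cYX$.

Conjugation by the Gaussian is the automorphism $\tau$ that fixes functions and satisfies
$$\tau(\Gamma^\mu)=q^{\mu\cdot\mu/2}x^\mu\Gamma^\mu .$$

### 2.1. Data

We call the four untwisted families $A,B,C,D$. Put $\delta=\frac12(e_1+\dots+e_N)$. Set $\omega_a=\omega_a^*=e_1+\dots+e_a$ and $t_a=1$, apart from the exceptions in this table.

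| type | $(r,s)$ | $\ell$ | $N_0$ | exceptions |
|---|---|---|---|---|
| $A$ | – | $N$ | 0 | none |
| $A_{2N}^{(2)}$ | $(1,2)$ | $N$ | 0 | all $t_a=2$ |
| $A_{2N-1}^{(2)}$ | $(2,0)$ | $N$ | 1 | none |
| $B$ | $(1,0)$ | $N-1$ | 1 | $\omega_N=\delta$, $t_N=2$ |
| $C$ | $(2,2)$ | $N-1$ | 1 | $\omega_N^*=\delta$, $t_a=2$ for $a<N$ |
| $D_{N+1}^{(2)}$ | $(1,1)$ | $N-1$ | 1 | $\omega_N=\omega_N^*=\delta$ |
| $D$ | $(0,0)$ | $N-2$ | 2 | $\omega_N=\omega_N^*=\delta$, $\omega_{N-1}=\omega_{N-1}^*=\delta-e_N$ |

We allow every rank $N\ge N_0$. A label $a\in\{1,\dots,N\}$ is *ordinary* if $a\le\ell$, and *spin* otherwise. Put $\Lambda_{ab}=\omega_a^*\cdot\omega_b$. Put $p=2$ if $s=2$, and $p=1$ otherwise.

Let $I=\{\pm1,\dots,\pm N\}$, with $x_{-i}=x_i^{-1}$ and $\Gamma_{-i}=\Gamma_i^{-1}$. Write $\Gamma_J=\prod_{i\in J}\Gamma_i$. Put $b_0=1$ and $b_r(y)=(1-y^{-r})^{-1}$ for $r=1,2$, and define
$$w(y)=b_r(y)\,b_s(q^{1/2}y),\qquad \phi_i=w(x_i)\prod_{j\in I\setminus\{\pm i\}}\frac1{1-x_j/x_i}.$$
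In type $A$ take instead $I=\{1,\dots,N\}$ and $w=1$.

### 2.2. The operators

We define $M_{a,n}$ for $0\le a\le\ell$, and also for $a=N$ in type $B$. Always $M_{0,n}=1$. In type $A$,
$$M_{a,0}=\sum_{|J|=a}\ \prod_{i\in J,\ j\notin J}\frac1{1-x_j/x_i}\ \Gamma_J .$$
In the other types $M_{a,0}=1+V_1+\dots+V_a$, where
$$V_m=\sum(-1)^{l-1}\,W(J_1,\dots,J_l)\,(\Gamma_{J_1}-1).\tag{1}$$
The sum is over sequences of disjoint nonempty subsets of $I$ whose union $J$ consists of $m$ elements with distinct absolute values. The coefficient is
$$W=\prod_{i\in J}w(x_i)\prod_{\alpha=1}^l\Bigg[\prod_{\substack{i,j\in J_\alpha\\ i<j}}\frac1{\big(1-\frac1{x_ix_j}\big)\big(1-\frac1{qx_ix_j}\big)}\prod_{\substack{i\in J_\alpha\\ j\notin\pm(J_1\cup\dots\cup J_\alpha)}}\frac1{1-x_j/x_i}\Bigg].$$

If $p\mid n$, put $M_{a,n}=q^{-an/2}\tau^n(M_{a,0})$. If $p=2$ and $n$ is odd, put
$$M_{1,n}=\sum_{i\in I}\phi_i\big(x_i^n\Gamma_i-q^{-(n+1)/2}x_i^{-1}\big),\qquad M_{a,n}=\frac{(-1)^a}{q-1}\,[M_{1,n+1-a},M_{a-1,n+1}]_{q^a}.\tag{2}$$
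The second formula is a definition for $a\ge2$ and is trivially true for $a=1$.

For $r=0,1,2$ let $\sigma_r(x)=\prod_{i=1}^N b_r(x_i)\prod_{1\le i<j\le N}\big(1-\frac1{x_ix_j}\big)^{-1}$, and
$$S^r_n=\sum_{\epsilon\in\{\pm1\}^N}\sigma_r(x_1^{\epsilon_1},\dots,x_N^{\epsilon_N})\,x^{n\epsilon/2}\,\Gamma^{\epsilon/2}.$$
Then $\tau(S^r_n)=q^{N/8}S^r_{n+1}$.

Finally, put $D_{a,n}=M_{a,n}$ for $0\le a\le\ell$. For the spin labels:

- In type $B$, $D_{N,2n}=M_{N,n}$ and $D_{N,2n-1}=q^{-Nn/4}S^1_{n-1}S^0_n$.
- In type $C$, $D_{N,n}=S^2_{2n}$.
- In type $D_{N+1}^{(2)}$, $D_{N,n}=S^1_n$.
- In type $D$, $D_{N,n}$ and $D_{N-1,n}$ are the parts of $S^0_n$ with $\prod\epsilon_i=1$ and $\prod\epsilon_i=-1$, respectively.

These are the operators of [DK4, §2.4 and §3.3.3], with the limit $t\to\infty$ written out. Each factor $\frac{1-ty}{1-y}$ in the operators of Macdonald, van Diejen and Rains has been replaced by its top coefficient $\frac1{1-1/y}$. In the notation of [DK4, Appendix A], $M_{a,0}$ is defined as $\lim\theta_a^{-2}\sum_j d_j^{(N-a+j)}\mathcal V_{a-j}$. There $\mathcal V_m$ has top term $\theta_m^2V_m$, and the scalar $d_j^{(N-a+j)}$ has top term $(\theta_a/\theta_{a-j})^2$. This gives the sum $1+V_1+\dots+V_a$.

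### 2.3. The theorems

Put $T_{a,n}=D_{a+1,n}D_{a-1,n}$ for $1\le a<\ell$. For the remaining labels use this table, in which $m=\lfloor n/2\rfloor$.

| type | $T_{\ell,n}$ (if $\ell\ge1$) | $T_{a,n}$ for a spin label $a$ |
|---|---|---|
| $A$ | $0$ | |
| $A_{2N}^{(2)}$ | $q^{-m}D_{N-1,n}D_{N,n}$ | |
| $A_{2N-1}^{(2)}$ | $q^{-n}D_{N-1,n}^2$ | |
| $B$ | $D_{N-2,n}D_{N,2n}$ | $q^{((N-1)(n-2m)-n)/2}D_{N-1,n-m}D_{N-1,m}$ |
| $C$ | $q^{-Nm/2}D_{N-2,n}D_{N,n-m}D_{N,m}$ | $q^{(N-2)n/2}D_{N-1,2n}$ |
| $D_{N+1}^{(2)}$ | $q^{-Nn/4}D_{N-2,n}D_{N,n}^2$ | $q^{(N-2)n/4}D_{N-1,n}$ |
| $D$ | $q^{-(N-2)n/4}D_{N-3,n}D_{N-1,n}D_{N,n}$ | $q^{(N-4)n/4}D_{N-2,n}$ |

**Theorem A (quantum Q-system).** *In all seven families, for all labels $a,b$, all $n\in\mathbb Z$ and all $i,j\in\{0,1\}$,*
$$D_{a,t_an+i}\,D_{b,t_bn+j}=q^{j\Lambda_{ab}-i\Lambda_{ba}}\,D_{b,t_bn+j}\,D_{a,t_an+i},\tag{Q1}$$
$$q^{\Lambda_{aa}}D_{a,n+1}D_{a,n-1}=D_{a,n}^2-T_{a,n}.\tag{Q2}$$

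For a dominant weight $\lambda$, let $\Pi_\lambda$ be the $q$-Whittaker polynomial, that is, the limit as $t\to\infty$ of the monic Macdonald polynomial of the given type.

**Theorem B (raising operators).** *For $i=0,1$ we have $D_{a,i}(\Pi_\lambda)=q^{\lambda\cdot\omega_a^*}\,\Pi_{\lambda+i\omega_a}$.*

### 2.4. The facts we quote

We use two classical facts. Both concern time $0$ only.

**(F1)** Macdonald's type $A$ operators commute with each other [M1, Ch. VI, §§3–4], and so do van Diejen's operators [vD, §3]. Taking top coefficients in $t$ gives $M_{1,0}M_{a,0}=M_{a,0}M_{1,0}$.

**(F2)** The Macdonald polynomial of weight $\lambda$ equals $x^\lambda$ plus terms lower in dominance order. It is a joint eigenfunction of Macdonald's and van Diejen's operators [M1; M2; vD, §§3, 5]. Hence $\Pi_\lambda$ has the same form and is a joint eigenfunction of the $D_{a,0}$.

Theorem A uses only (F1).

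## 3. Three direct computations

We first write $M_{1,n}$ uniformly. Let $F$ be $\emptyset$, $\{q^{-1/2}\}$ or $\{\pm q^{-1/2}\}$ for $s=0,1,2$ respectively, and let $F=\emptyset$ in type $A$. Treat each $c\in F$ as an extra index, with
$$x_c=c,\qquad\Gamma_c=1,\qquad\phi_c=\frac{1-q}{s}\,b_r(c)\prod_{j\in I}\frac1{1-x_j/c}.$$
Define
$$E_n=\sum_{i\in I\sqcup F}\phi_i\,x_i^n\,\Gamma_i,\qquad\text{so that}\qquad\tau^p(E_n)=q^{p/2}E_{n+p}.$$
Put $h=2N-2+r+s$, and $h=\infty$ in type $A$.

Outside type $A$, consider $g(z)=(1-z^{-2})\,w(z)\prod_{j\in I}(1-x_j/z)^{-1}$. The poles of $g(z)\,dz/z$ away from $0$ and $\infty$ are the points $x_i$, $i\in I\sqcup F$, with residues $\phi_i$. Also $g(\infty)=1$, and $g=O(z^h)$ at $0$. The residue theorem for $g\,dz/z$ and $g\,dz/z^2$ gives
$$E_0(1)=1\ \text{ if }h\ge1,\qquad E_{-1}(1)=0\ \text{ if }h\ge2.\tag{3}$$
These say that $E_0=1+\sum_{i\in I}\phi_i(\Gamma_i-1)$ and $E_{-1}=\sum_{i\in I}\phi_ix_i^{-1}(\Gamma_i-1)$. Applying powers of $\tau^p$, we get
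$$M_{1,n}=E_n\quad\text{whenever $M_{1,n}$ is defined.}$$
In type $A$ this equality is immediate.

**Lemma 1.** *If $h\ge2$, then $E_nE_{n+1}=qE_{n+1}E_n$ for all $n$.*

*Proof.* Put $y_{ij}=\Gamma_i(x_j)$. Then $[E_n,E_{n+1}]_q=\sum_{i,j}U_{ij}\Gamma_i\Gamma_j$, where
$$U_{ij}=(x_iy_{ij})^n\,(y_{ij}-qx_i)\,\phi_i\,\Gamma_i(\phi_j).$$
For $i\in I$ we have $U_{ii}=0$. For $i\in I$ and $j\ne\pm i$ we have
$$U_{ij}=(x_ix_j)^n\phi_i\phi_j\,(x_j-x_i)\,\frac{1-1/(x_ix_j)}{1-1/(qx_ix_j)},$$
where the fraction is absent in type $A$. If $j\in I$, this is antisymmetric in $i,j$, which settles type $A$. If $j=c\in F$, then $qc^2=1$ gives $U_{ic}=(cx_i)^n\phi_i\phi_c(qc-x_i)=-U_{ci}$. When $s=2$ we also have $U_{c,-c}=-U_{-c,c}$.

Only the pairs $(i,-i)$ with $i\in I$ and $(c,c)$ with $c\in F$ remain. For these, $\Gamma_i\Gamma_j=1$ and $x_iy_{ij}=q^{-1}$. Hence $[E_n,E_{n+1}]_q=q^{-n}f$ for a function $f$ independent of $n$. Take $n=-1$ and apply both sides to $1$. By (3), $f=0$. ∎

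Let $\tilde E_k,\tilde F,\tilde\phi_i$ denote $E_k,F,\phi_i$ with $r$ and $s$ interchanged.

**Lemma 2.** *Suppose that $r,s\in\{0,1\}$, or that $r=s=2$ and $n$ is even. If $|n-k|<N+\min(r,s)$, then*
$$E_k\,S^r_n=q^{(n-k)/2}\,S^r_n\,\tilde E_k .$$
*For $r=s=0$ this also holds for each of the two parts of $S_n^0$.*

*Proof.* Applying $\tau^{-n}$, we may assume $n=0$. Both sides are invariant under signed permutations of the variables. So it suffices to compare the coefficients of $\Gamma^{\delta+e_1}$ and of $\Gamma^\delta$. We divide these coefficients by $\sigma_r(x)$. In this proof $i,j$ run over $1,\dots,N$.

For $\Gamma^{\delta+e_1}$, each side has a single term, equal to
$$x_1^k\,b_r(qx_1)\,b_s(q^{1/2}x_1)\prod_{j>1}\frac1{(1-x_j/x_1)(1-1/(qx_1x_j))}.$$

For $\Gamma^\delta$, the left side has the terms $c^k\phi_c$ for $c\in F$. It also has, from $\Gamma_i\cdot\Gamma^{\delta-e_i}$, the terms
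$$x_i^k\,b_r\big(\tfrac1{qx_i}\big)\,b_s(q^{1/2}x_i)\prod_{j\ne i}\frac1{(1-x_j/x_i)(1-qx_i/x_j)}.$$
These are the residues at $z=c$ and $z=x_i$ of
$$\Omega=(1-q)\,z^k\,b_r\big(\tfrac1{qz}\big)\,b_s(q^{1/2}z)\prod_{j}\frac1{(1-x_j/z)(1-qz/x_j)}\ \frac{dz}z .$$
The right side has the terms $(q^{-1/2}c)^k\,\Gamma^\delta(\tilde\phi_c)$ for $c\in\tilde F$. It also has, from $\Gamma^{\delta-e_i}\cdot\Gamma_i$, the terms
$$(x_i/q)^k\,b_r(1/x_i)\,b_s(q^{-1/2}x_i)\prod_{j\ne i}\frac1{(1-qx_j/x_i)(1-x_i/x_j)}.$$
These are minus the residues of $\Omega$ at $z=q^{-1/2}c$ and $z=x_i/q$.

The form $\Omega$ has no other poles, since it is $O(z^{k+N+s})\,dz/z$ at $0$ and $O(z^{k-N-r})\,dz/z$ at $\infty$. The residue theorem gives the identity.

If $r=s=0$, every term of $E_k$ changes the parity of $\sum_i\mu_i-N/2$ in a shift $\Gamma^\mu$. So the identity splits into two identities, one for each part of $S^0_n$. ∎

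**Lemma 3.** *Theorem A holds in rank $N=N_0$. In that rank, with $m=\lfloor n/2\rfloor$,*
$$E_n=\begin{cases}0&\text{in type }A,\\ q^{-m}&\text{in type }A^{(2)}_{2N},\\ D_{1,2n}&\text{in type }B,\\ q^{-m/2}D_{1,n-m}D_{1,m}&\text{in type }C,\\ q^{-n/4}D_{1,n}^2&\text{in type }D^{(2)}_{N+1},\\ D_{1,n}D_{2,n}&\text{in type }D.\end{cases}\tag{4}$$

*Proof.* If $N_0=0$ there are no relations to prove. In type $A$ the sum $E_n$ is empty. In type $A_{2N}^{(2)}$ it is $\frac12\sum_{c\in F}(c^n+c^{n-1})=q^{-m}$.

Otherwise fix a label $a$. Put $u=x^{\omega_a}$, $G=\Gamma^{\omega_a^*}$ and $v=q^{\Lambda_{aa}}$, so that $Gu=vuG$. The definitions give $T_{a,n}=v^{-n}$ and
$$D_{a,n}=Z_n:=\frac{u^n}{1-u^{-2}}\,G+\frac{u^{-n}}{1-u^2}\,G^{-1}.\tag{5}$$
(At odd times in type $B$, the two unshifted terms in the product of the $S$'s cancel.)

We have $Z_0(1)=1$ and $Z_{-1}(1)=0$. The coefficient of $G^{\pm2}$ in $Z_iZ_j$ is
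$$\frac{v^j\,u^{\pm(i+j)}}{(1-u^{\mp2})(1-v^{-2}u^{\mp2})}.$$
So the operators $Z_{-1}Z_0-vZ_0Z_{-1}$ and $vZ_1Z_{-1}-Z_0^2+1$ contain no shifts. They kill $1$, hence they vanish. The automorphism $G\mapsto v^{1/2}uG$ sends $Z_n$ to $v^{1/2}Z_{n+1}$. Therefore
$$Z_nZ_{n+1}=vZ_{n+1}Z_n,\qquad vZ_{n+1}Z_{n-1}=Z_n^2-v^{-n}.$$
In type $D$, operators with different labels commute because $\omega_1\cdot\omega_2=0$. This proves (Q1) and (Q2).

The type $B$ case of (4) is the equality $M_{1,n}=E_n$. In the last three cases, $\tau^p$ reduces (4) to $n=0$, together with $n=-1$ in type $C$. Multiplying out (5) shows that the terms with a nonzero shift agree. By (3) the two sides have the same value on $1$, so the unshifted terms agree too. ∎

## 4. Rigidity

From now on $N>N_0$. Then $h\ge3$, and the label $1$ is ordinary. A prime denotes the corresponding object of rank $N-1$ in the same family, in the variables $x_2,\dots,x_N$.

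Expand coefficients at $x_1=\infty$. Every operator becomes a series of terms $x_1^d\Gamma_1^jY$, where $Y$ is an operator in $x_2,\dots,x_N$. Only finitely many $j$ occur, and $d$ is bounded above.

For $k\in\mathbb Z$, the *$k$-degree* of such a term is $d-kj$. It is additive under products. If $L$ is homogeneous of $k$-degree $\nu$, then
$$(x_1^k\Gamma_1)\,L=q^\nu\,L\,(x_1^k\Gamma_1).\tag{6}$$

For $L$ homogeneous of $k$-degree $\nu$, we write

- $X\sim_kL$ if all terms of $X-L$ have $k$-degree less than $\nu$;
- $X\Rightarrow_kL$ if, in addition, $E_kX=q^\nu XE_k$.

We allow $L=0$, with $\nu$ understood from the context. For fixed $k$, relations of either kind can be multiplied, and they can be added when their degrees agree.

As $x_1\to\infty$, we have $\phi_1=1+O(x_1^{-1})$ and $\phi_{-1}=O(x_1^{-h})$. For every other $i\in I\sqcup F$ we have $\phi_i=-x_1^{-1}x_i\phi_i'+O(x_1^{-2})$. Therefore
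$$E_n=x_1^n\big(1+O(x_1^{-1})\big)\Gamma_1-x_1^{-1}\big(E'_{n+1}+O(x_1^{-1})\big)+O(x_1^{-n-h})\,\Gamma_1^{-1}.\tag{7}$$
The $O$-terms do not involve $\Gamma_1$, and the last one is absent in type $A$. Since $h\ge3$, formula (7) and Lemma 1 give
$$E_k\Rightarrow_kx_1^k\Gamma_1,\qquad E_{k+1}\Rightarrow_kx_1^{k+1}\Gamma_1,\qquad E_{k-1}\Rightarrow_kx_1^{k-1}\Gamma_1-x_1^{-1}E'_k.\tag{8}$$

**Lemma 4 (rigidity).** *If $X\neq0$ and $E_kX=q^\nu XE_k$, then the top $k$-degree of $X$ is $\nu$. In particular, $X\Rightarrow_k0$ implies $X=0$.*

*Proof.* Let $L\ne0$ be the part of $X$ of top $k$-degree. Since $E_k\sim_kx_1^k\Gamma_1$, the hypothesis gives $x_1^k\Gamma_1L=q^\nu Lx_1^k\Gamma_1$. Compare with (6), and use that $q$ is not a root of unity. ∎

Rigidity also lets us change $k$.

**Lemma 5.** *Let $X\Rightarrow_kL$, where $L=x_1^n\Gamma_1Y$ and $Y$ is an operator in $x_2,\dots,x_N$.*

*(a) If $X\sim_{k+1}L$, then $X\Rightarrow_{k+1}L$.*

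*(b) If $E'_kY=q^{n-k}YE'_k$, then $X\Rightarrow_{k-1}L$.*

*Proof.* (a) By (8),
$$[E_{k+1},X]_{q^{n-k-1}}\Rightarrow_k[x_1^{k+1}\Gamma_1,L]_{q^{n-k-1}}=0 .$$
So this commutator vanishes by Lemma 4.

(b) Both $K=x_1^{k-1}\Gamma_1$ and $K=x_1^{-1}E'_k$ satisfy $KL=q^{n-k+1}LK$. By (8) and Lemma 4, $E_{k-1}X=q^{n-k+1}XE_{k-1}$.

We may assume $X\ne0$. Let $L^\sharp$ be the part of $X$ of top $(k-1)$-degree. By Lemma 4 this degree is $n-k+1$. Now take the parts of top $(k-1)$-degree in $E_kX=q^{n-k}XE_k$. Since $E_k\sim_{k-1}x_1^k\Gamma_1$, formula (6) shows that every term of $L^\sharp$ has $k$-degree $n-k$. These two degrees force $(d,j)=(n,1)$. Hence $L^\sharp=L$. ∎

## 5. Leading terms of the $D_{a,n}$

Let $\kappa_a,\kappa_a^*\in\{\frac12,1\}$ be the first coordinates of $\omega_a,\omega_a^*$. Put
$$P_{a,n}=x_1^{n\kappa_a}\Gamma_1^{\kappa_a^*}.$$
For an ordinary label this is $x_1^n\Gamma_1$.

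**Proposition 6.** *We have $D_{a,n}\Rightarrow_kP_{a,n}D'_{a-1,n}$ in each of the following cases:*

1. *$a$ is ordinary and $n-a\le k\le n$;*
2. *$a$ is a spin label in type $D$ or $D^{(2)}_{N+1}$, and $|n-k|\le1$;*
3. *$a=N$ in type $C$, and $|2n-k|\le2$;*
4. *$a=N$ in type $B$, and $-1\le n-2k\le2$.*

*Proof.* We prove case 1 by induction on $a$, for all ranks at once. For $a=1$ it is (8). Let $a\ge2$. Steps 1 and 2 treat $k=n$, and Step 3 lowers $k$.

**Step 1: $k=n$ and $p\mid n$.** We claim that
$$M_{a,0}=\Gamma_1M'_{a-1,0}+O(x_1^{-1}).$$
In type $A$ this is clear, because the terms with $1\notin J$ tend to $0$.

In (1), every factor of $W$ is bounded as $x_1\to\infty$. Since $N\ge2$, some factor tends to $0$ unless $1\in J_1$. If $1\in J_1$, then $W$ tends to $W'(J_1\setminus\{1\},J_2,\dots,J_l)$, where an empty first block is deleted. In particular $V_1\to\Gamma_1-1$.

For $m\ge2$, each sequence $(J'_1,J_2',\dots)$ in $V'_{m-1}$ arises twice, from $(J_1'\cup\{1\},J_2',\dots)$ and from $(\{1\},J_1',J_2',\dots)$. The two signs are opposite, and
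$$(\Gamma_1\Gamma_{J_1'}-1)-(\Gamma_1-1)=\Gamma_1(\Gamma_{J_1'}-1).$$
So $V_m\to\Gamma_1V'_{m-1}$. Summing over $m$ proves the claim.

By (F1), $M_{a,0}\Rightarrow_0\Gamma_1M'_{a-1,0}$. The automorphism $\tau^n$ turns $0$-degree into $n$-degree, and sends $E_0$ to a multiple of $E_n$. Hence $M_{a,n}\Rightarrow_nx_1^n\Gamma_1M'_{a-1,n}$. This step also applies to $M_{N,n}$ in type $B$.

**Step 2: $k=n$, $p=2$ and $n$ odd.** Put $m=n+1-a$, and consider any $k$ with $m<k\le n$. Since $a<h$, formula (7) gives
$$E_m=x_1^m\Gamma_1-x_1^{-1}E'_{m+1}+(\text{terms of $k$-degree}<-1).$$
The two displayed terms have $k$-degree at most $-1$. By induction,
$$M_{a-1,n+1}\Rightarrow_kx_1^{n+1}\Gamma_1Y,\qquad Y=M'_{a-2,n+1}.$$
Now
$$[x_1^m\Gamma_1,\ x_1^{n+1}\Gamma_1Y]_{q^a}=0,\qquad[-x_1^{-1}E'_{m+1},\ x_1^{n+1}\Gamma_1Y]_{q^a}=-x_1^n\Gamma_1\,[E'_{m+1},Y]_{q^{a-1}}.$$
Using (2) in ranks $N$ and $N-1$, we obtain
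$$M_{a,n}\sim_kx_1^n\Gamma_1M'_{a-1,n}\qquad(m<k\le n).$$

For $k=m+1$, the operator $E_k$ commutes with $E_m$ up to the factor $q^{-1}$, and with $M_{a-1,n+1}$ up to the factor $q^{n+1-k}$. So at $k=m+1$ we may replace $\sim_k$ by $\Rightarrow_k$. Lemma 5(a) carries this up to $k=n$.

**Step 3: $n-a\le k<n$.** For $n-a<k\le n$ we have
$$E_k'M'_{a-1,n}=q^{n-k}M'_{a-1,n}E'_k .$$
For $a=2$ this follows from Lemma 1 in rank $N-1$, where $h'\ge2$ because $\ell'\ge1$. For $a\ge3$ it is the induction hypothesis. Lemma 5(b) now lowers $k$ from $n$ to $n-a$. This proves case 1.

**Step 4: spin labels.** Separating the terms with $\epsilon_1=1$ and $\epsilon_1=-1$ gives
$$S_n^r=x_1^{n/2}\big((S^r_n)'+O(x_1^{-1})\big)\Gamma_1^{1/2}+O\big(x_1^{-n/2-(N-1+r)}\big)\Gamma_1^{-1/2}.$$
Hence
$$S^r_n\sim_kx_1^{n/2}\Gamma_1^{1/2}(S^r_n)'\qquad\text{if }k-n<N-1+r.\tag{9}$$
The same holds for each part of $S^0_n$. The $k$-degree in (9) is $(n-k)/2$, which is the exponent in Lemma 2. In cases 2 and 3 we have $\tilde E_k=E_k$, and the inequalities in (9) and Lemma 2 hold because $N>N_0$. This proves those cases.

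In case 4 with $n$ odd, $D_{N,n}=q^{-Nm/4}S^1_{m-1}S^0_m$ with $m\in\{k,k+1\}$. Lemma 2, applied with $(r,s)=(1,0)$ and then with $(0,1)$, gives $E_kD_{N,n}=q^{n/2-k}D_{N,n}E_k$. By (9), the leading term is
$$q^{-Nm/4}\,q^{m/4}\,x_1^{n/2}\Gamma_1\,(S^1_{m-1})'(S^0_m)'=P_{N,n}D'_{N-1,n}.$$

In case 4 with $n=2m$, we have $D_{N,n}=M_{N,m}$ and $k\in\{m,m-1\}$. Step 1 gives $k=m$. By (F1), $M'_{N-1,m}$ commutes with $E'_m$, so Lemma 5(b) gives $k=m-1$. ∎

## 6. Proof of Theorem A

We use induction on $N$, starting from Lemma 3. Let $N>N_0$. For each relation we choose one $k$ at which the leading terms of all its factors are known, in the sense of $\Rightarrow_k$. By Lemma 4, it then suffices to check the relation on those leading terms.

Note that
$$\Lambda_{ab}=\kappa_a^*\kappa_b+\Lambda'_{a-1,b-1},\tag{10}$$
where $\Lambda'$ is $0$ if one of its indices is $0$.

**Relation (Q1).** Take $k=pn$. Proposition 6 applies to both factors. Since $t_a\kappa_a=p\kappa_a^*$, we have
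$$P_{a,t_an+i}\,P_{b,t_bn+j}=q^{j\kappa_a^*\kappa_b-i\kappa_b^*\kappa_a}\,P_{b,t_bn+j}\,P_{a,t_an+i}.$$
Multiply this by (Q1) in rank $N-1$ for the labels $a-1,b-1$, which is trivial if one of them is $0$. By (10), the result is (Q1) for the leading terms.

**Relation (Q2) for $a\ge2$.** Put $m=\lfloor n/2\rfloor$. Choose $k$ from the following table. In each row, Proposition 6 applies to every factor in (Q2).

| label $a$ | $k$ | $\beta$ |
|---|---|---|
| $a=\ell$ in type $C$ | $n-1$ | $m/2$ |
| $a=\ell$ in types $D$, $D_{N+1}^{(2)}$ | $n-1$ | $n/4$ |
| any other ordinary label | $n-1$ | $0$ |
| spin, type $B$ | $m$ | $m-n/2$ |
| spin, type $C$ | $2n$ | $-n/2$ |
| spin, types $D$, $D_{N+1}^{(2)}$ | $n$ | $-n/4$ |

Multiply the monomials $P$ belonging to the factors of $T_{a,n}$, using $\Gamma_1^jx_1^d=q^{jd}x_1^d\Gamma_1^j$. The product is $q^\beta P_{a,n}^2$, with $\beta$ as listed. In every row, $q^\beta$ is also the factor by which the scalar in $T_{a,n}$ changes when $N$ is replaced by $N-1$. Thus
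$$T_{a,n}\Rightarrow_kP_{a,n}^2\,T'_{a-1,n}.$$
(For $a=N$ in type $A$ both sides are $0$.)

We also have $q^{\kappa_a^*\kappa_a}P_{a,n+1}P_{a,n-1}=P_{a,n}^2$. With (10), this gives
$$q^{\Lambda_{aa}}D_{a,n+1}D_{a,n-1}-D_{a,n}^2+T_{a,n}\ \Rightarrow_k\ P_{a,n}^2\Big(q^{\Lambda'_{a-1,a-1}}D'_{a-1,n+1}D'_{a-1,n-1}-(D'_{a-1,n})^2+T'_{a-1,n}\Big).$$
The right side vanishes by induction, so the left side vanishes by Lemma 4.

**Relation (Q2) for $a=1$.** Take $k=n$. By (8),
$$E_n^2-qE_{n+1}E_{n-1}\ \Rightarrow_n\ (x_1^n\Gamma_1)^2-q\,x_1^{n+1}\Gamma_1\big(x_1^{n-1}\Gamma_1-x_1^{-1}E'_n\big)=x_1^n\Gamma_1E'_n.$$
It remains to see that $T_{1,n}\Rightarrow_nx_1^n\Gamma_1E_n'$. If $\ell\ge2$, then $T_{1,n}=M_{2,n}$, and this is Proposition 6. If $\ell=1$, then $N-1=N_0$. Proposition 6, with the same values of $\beta$, shows that $T_{1,n}\Rightarrow_n x_1^n\Gamma_1Y$, where $Y$ is the right side of (4). Lemma 3 says that $Y=E'_n$.

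This completes the proof of Theorem A. ∎

## 7. Proof of Theorem B

Define the *leading monomial* of a nonzero rational function by taking its leading term at $x_1=\infty$, then at $x_2=\infty$, and so on. By (F2), the leading monomial of $\Pi_\lambda$ is $x^\lambda$.

We claim that if $f$ has leading monomial $cx^\mu$ and $i\in\{0,1\}$, then
$$D_{a,i}(f)\ \text{ has leading monomial }\ c\,q^{\mu\cdot\omega_a^*}x^{\mu+i\omega_a}.\tag{11}$$
In rank $N_0$ this is read off from (5). In higher rank it follows by induction from $D_{a,i}\sim_0P_{a,i}D'_{a-1,i}$, which is part of Proposition 6.

The case $i=0$ of (11) has two consequences.

- By (F2), $D_{a,0}(\Pi_\lambda)=q^{\lambda\cdot\omega_a^*}\Pi_\lambda$.
- A nonzero rational joint eigenfunction of the $D_{b,0}$ with eigenvalues $q^{\mu\cdot\omega_b^*}$ has leading monomial proportional to $x^\mu$, because the $\omega_b^*$ form a basis.

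By (Q1), $D_{b,0}D_{a,1}=q^{\omega_b^*\cdot\omega_a}D_{a,1}D_{b,0}$. Hence the function
$$f=D_{a,1}(\Pi_\lambda)-q^{\lambda\cdot\omega_a^*}\,\Pi_{\lambda+\omega_a}$$
satisfies $D_{b,0}(f)=q^{(\lambda+\omega_a)\cdot\omega_b^*}f$ for all $b$. If $f\ne0$, its leading monomial is proportional to $x^{\lambda+\omega_a}$. But by (11) that monomial cancels in $f$. So $f=0$. ∎
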